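\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NSG}{\mathsf{NSG}}
\newcommand{\NoG}{\mathsf{NoG}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\HG}{\mathsf{HG}}
\newcommand{\Id}{\mathsf{Id}}

\begin{document}

\title{Decomposition of games: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\citet{APSV} show that, for any positive weights on each player's strategies and
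on those of her opponents, the space of finite games splits into orthogonal
potential, harmonic and nonstrategic subspaces. We prove this theorem by one
substitution in the inner product, without flows, auxiliary operators or
pseudo-inverses. Their theorems on equilibria and on game transformations then
follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

In a potential game a single function records the incentives of all the players.
\citet{CMOP} identified what an arbitrary finite game has in addition: it is the
orthogonal sum of a \emph{potential}, a \emph{harmonic} and a \emph{nonstrategic}
game. These components change when a strategy is duplicated or a payoff is
rescaled. For this reason \citet{APSV} introduced a family of decompositions,
indexed by weights $\mu$ on each player's own strategies and weights $\gamma$ on
those of her opponents. Their main theorem asserts that every pair $(\mu,\gamma)$
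gives an orthogonal decomposition. The proof represents games as flows on a graph,
computes the adjoint of a gradient operator, and applies its Moore--Penrose
pseudo-inverse. It runs through eleven auxiliary lemmas and propositions.

One of their examples suggests a shorter route. Let $g$ be matching pennies with
the second row repeated, and let $g_{\mathsf H}$ be its harmonic component when all
weights equal $1$:
\[
g=\begin{array}{|c|c|}
\hline 1,-1 & -1,1\\ \hline -1,1 & 1,-1\\ \hline -1,1 & 1,-1\\ \hline
\end{array}\,,
\qquad
g_{\mathsf H}=\frac{4}{15}\times\begin{array}{|c|c|}
\hline 4,-6 & -4,6\\ \hline -2,3 & 2,-3\\ \hline -2,3 & 2,-3\\ \hline
\end{array}\,.
\]
Two kinds of sums vanish in $g_{\mathsf H}$. First, each player's payoffs add up to
zero over her own strategies. Second, the two payoffs in each cell add up to zero
once they are multiplied by $3$ and $2$, the numbers of strategies of the two
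players. A potential game is likewise described by two kinds of free parameters:
one number for each player and each choice of her opponent, and one number for
each cell.

The point of this paper is that the sums and the parameters match, for all games
and all weights. In the inner product of a potential game with another game, the
coefficients of the parameters are positive multiples of these sums. Any proof of
the theorem has to check that the components are orthogonal. Done in this way, the
check also shows that they span the space, and nothing else is needed.

\subsection{Related literature}

To our knowledge, the only earlier proof of the theorem for general $(\mu,\gamma)$
is that of \citet{APSV}, which extends the one of \citet{CMOP}. Both papers observe
along the way that normalized harmonic games satisfy a weighted zero-sum condition;
see also \citet{LMPPP}. The description of a potential game as a common-interest
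game plus a nonstrategic one is classical \citep{FMBT}.

The closest arguments concern an unweighted analogue of the theorem. \citet{HRB}
show that the normalized zero-sum games are a complement of the potential games.
Early versions of their paper derive this from the orthogonality of common-interest
to zero-sum games and of nonstrategic to normalized games. The last version
constructs projections from an expansion over all subsets of players. \citet{Zha}
writes the potential games as the image of a matrix, takes its orthogonal
complement for the standard inner product, and identifies this complement with the
normalized zero-sum games by means of semi-tensor products. The matrix approach is
also developed by \citet{CLZQ}, and by \citet{WC} for weights that depend on the
opponents' strategies. As \citet{HRB} and \citet{Zha} point out, their class
differs in general from the harmonic class of \citet{CMOP}. Indeed, the game
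$g_{\mathsf H}$ above is not zero-sum.

The idea of computing the orthogonal complement of the potential games belongs to
these works. What we add is that a single identity, \eqref{eq:key} below, computes
both of the complements that are needed, for arbitrary $(\mu,\gamma)$, directly
from the definitions. Compared with \citet{APSV}, this removes the whole flow
construction. Compared with the unweighted arguments the saving is smaller: the
projection operators, the expansion over subsets and the matrix calculus are
dropped, and the conclusion is the full weighted theorem.

\subsection{Structure of the paper}

Section~\ref{se:dec} states the decomposition theorem and describes its components.
Section~\ref{se:comp} deals with game transformations. The proofs are collected in
Appendix~\ref{app:proofs}. The first of them is the proof of the main theorem, and
it depends on no other statement in the paper. Results of \citet{APSV} are numbered
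as in their arXiv version; none of them is used.

\section{Games and decompositions}\label{se:dec}

\subsection{Notation and definitions}

Each player $i\in\{1,\dots,n\}$ has a finite nonempty strategy set $S^i$. We write
$S=\prod_i S^i$ and $S^{-i}=\prod_{j\ne i}S^j$, and we regard a function on
$S^{-i}$ as a function on $S$ that does not depend on $s^i$. A \emph{game} is a
vector $g=(g^1,\dots,g^n)$ of payoff functions $g^i\colon S\to\R$. The vector space
of games is $\G$.

For each $i$, fix a \emph{measure} $\mu^i\colon S^i\to(0,\infty)$ and a
\emph{co-measure} $\gamma^i\colon S^{-i}\to(0,\infty)$. Put
\[
m^i=\sum_{t\in S^i}\mu^i(t),\qquad \bar\mu^i=\frac{\mu^i}{m^i},\qquad
\mu(s)=\prod_j\mu^j(s^j),\qquad \mu^{-i}(s^{-i})=\prod_{j\ne i}\mu^j(s^j).
\]
The inner product on $\G$ is that of \citet{APSV}:
\begin{equation}\label{eq:inner}
\langle p,g\rangle=\sum_{i}m^i\sum_{s\in S}\mu(s)\,\gamma^i(s^{-i})^2\,p^i(s)\,g^i(s).
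\end{equation}
The symbols $\perp$ and $\oplus$ denote orthogonality and orthogonal direct sum
for \eqref{eq:inner}.

\begin{definition}\label{de:classes}
A game $g$ is
\begin{enumerate}[(a)]
\item \emph{nonstrategic} if, for every $i$, the payoff $g^i$ does not depend on $s^i$;
\item \emph{$\mu$-normalized} if, for every $i$ and $s^{-i}$,
\[
\sum_{t\in S^i}\mu^i(t)\,g^i(t,s^{-i})=0;
\]
\item \emph{$\gamma$-potential} if there is $\Psi\colon S\to\R$ such that, for
every $i$, $s\in S$ and $t\in S^i$,
\begin{equation}\label{eq:pot}
\gamma^i(s^{-i})\bigl(g^i(t,s^{-i})-g^i(s)\bigr)=\Psi(t,s^{-i})-\Psi(s);
\end{equation}
\item \emph{$(\mu,\gamma)$-harmonic} if, for every $s\in S$,
\begin{equation}\label{eq:har}
\sum_i\sum_{t\in S^i}\mu^i(t)\,\gamma^i(s^{-i})\bigl(g^i(s)-g^i(t,s^{-i})\bigr)=0.
\end{equation}
\end{enumerate}
These four classes are denoted by $\NSG$, $\NoG$, $\PG$ and $\HG$, respectively.
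\end{definition}

\subsection{The $(\mu,\gamma)$-decomposition}\label{suse:main}

The following is the main theorem of \citet[Theorem~2.11]{APSV}. With all weights
equal to $1$ it is the decomposition of \citet{CMOP}.

\begin{theorem}\label{th:main}
For all measures $\mu$ and co-measures $\gamma$,
\[
\G=(\NoG\cap\PG)\oplus(\NoG\cap\HG)\oplus\NSG .
\]
Moreover, $\NSG^\perp=\NoG$ and $\PG^\perp=\NoG\cap\HG$.
\end{theorem}

We write $g=g_{\mathsf P}+g_{\mathsf H}+g_{\mathsf{NS}}$ for the corresponding
decomposition of a game. The only outside fact used in the proof is that a
finite-dimensional inner-product space is the direct sum of any subspace and its
orthogonal complement.

\subsection{Harmonic games}\label{suse:har}

Given co-measures $\beta=(\beta^i)_i$, the \emph{scaled game} $\beta\cdot g$ has
payoffs $\beta^ig^i$. Testing a harmonic game against one well-chosen potential
game gives Theorem~2.5 of \citet{APSV}.

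\begin{corollary}\label{co:eq}
If $g\in\HG$, then $(\bar\mu^1,\dots,\bar\mu^n)$ is a Nash equilibrium of
$\gamma\cdot g$.
\end{corollary}

\subsection{Closest potential game}\label{suse:closest}

By Theorem~\ref{th:main}, the $\gamma$-potential game closest to $g$ is
$g_{\mathsf P}+g_{\mathsf{NS}}$. \citet{APSV} express it through a pseudo-inverse.
The theorem does not require a formula, but one is available without any inversion.

For $f\colon S\to\R$ let
$(\Lambda^if)(s)=\sum_{t\in S^i}\bar\mu^i(t)f(t,s^{-i})$. For an ordering $\pi$ of
the players, set
\[
\Psi_\pi=\sum_k\Bigl(\prod_{j\text{ precedes }k\text{ in }\pi}\Lambda^j\Bigr)
(\Id-\Lambda^k)(\gamma^kg^k).
\]
Thus $\Psi_\pi(s)$ is the expected total scaled loss of the movers when, starting
from $s$ and in the order $\pi$, each player $k$ switches to a strategy drawn from
$\bar\mu^k$. Now make an infinite sequence of independent draws of a player, with
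probabilities $q^i=m^i/\sum_jm^j$, and let $\pi$ list the players in order of first
appearance.

\begin{proposition}\label{pr:formula}
With $\Psi=\mathbb E[\Psi_\pi]$, the components of $g$ are
\[
g^i_{\mathsf P}=\frac{(\Id-\Lambda^i)\Psi}{\gamma^i},\qquad
g^i_{\mathsf H}=\frac{(\Id-\Lambda^i)(\gamma^ig^i-\Psi)}{\gamma^i},\qquad
g^i_{\mathsf{NS}}=\Lambda^ig^i .
\]
\end{proposition}

Sums along paths of deviations go back to \citet{MS}. Weighted random orders are
familiar from the weighted Shapley value \citep{KS}, and the invariance used in the
proof is that of the move-to-front chain \citep{Hen}. In the unweighted case,
\citet{HRB} give a formula indexed by subsets of players instead of orderings.

\begin{example}
The game of the Introduction is $g=(ab,-ab)$, where $a=(1,-1,-1)$ is a function of
the row and $b=(1,-1)$ is a function of the column. The order $(1,2)$ has
probability $3/5$ and gives $\Psi_\pi=(a+\frac23)b$. The order $(2,1)$ gives
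$\Psi_\pi=-ab$. Hence $\Psi=(a+2)b/5$ and
$g_{\mathsf H}=(a+\frac13)b\times(\frac45,-\frac65)$, as displayed there.
\end{example}

\section{Compatibility with game transformations}\label{se:comp}

\citet{APSV} treat permutations, scalings, duplications and redundant strategies
one at a time. All four are instances of one construction. Let
$\check S=\prod_i\check S^i$ be a second set of profiles, with measures $\check\mu$
and co-measures $\check\gamma$. Games on $\check S$ are decomposed with respect to
$(\check\mu,\check\gamma)$.

\begin{definition}\label{de:T}
For each $i$, let $K^i\colon\check S^i\times S^i\to[0,1]$ satisfy
\begin{equation}\label{eq:K}
\sum_{s^i\in S^i}K^i(r^i,s^i)=1,\qquad
\sum_{r^i\in\check S^i}\check\mu^i(r^i)K^i(r^i,s^i)=\mu^i(s^i)
\end{equation}
for all $r^i$ and all $s^i$, respectively. For $f\colon S\to\R$ and $g\in\G$, define
\[
(Kf)(r)=\sum_{s\in S}f(s)\prod_jK^j(r^j,s^j),\qquad
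(Tg)^i=\frac{K(\gamma^ig^i)}{\check\gamma^i}.
\]
\end{definition}

\begin{theorem}\label{th:commute}
For every $g\in\G$ and $\mathsf X\in\{\mathsf P,\mathsf H,\mathsf{NS}\}$, we have
$(Tg)_{\mathsf X}=T(g_{\mathsf X})$.
\end{theorem}

\begin{corollary}\label{co:commute}
The following transformations commute with the decomposition.
\begin{enumerate}[\upshape(a)]
\item Scaling, $g\mapsto\beta\cdot g$, with $\check\mu=\mu$ and
$\check\gamma^i=\gamma^i/\beta^i$.
\item Relabeling and duplication, $g\mapsto g\circ\sigma$. Here each
$\sigma^i\colon\check S^i\to S^i$ is onto, $\mu^i$ is the image of $\check\mu^i$
under $\sigma^i$, and $\check\gamma^i=\gamma^i\circ\sigma$.
\item Adding to $S^i$ a redundant strategy $s_0$, which gives every player the same
payoff as a mixed strategy $\alpha$ on $S^i$. Here
$\mu^i(t)=\check\mu^i(t)+\alpha(t)\check\mu^i(s_0)$ for $t\in S^i$,
$\check\mu^j=\mu^j$ for $j\ne i$, and, for each player $j$, the co-measures
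$\gamma^j$ and $\check\gamma^j$ equal one and the same constant.
\end{enumerate}
So does the removal of a duplicate or redundant strategy, with parameters related
as in {\upshape(b)} or {\upshape(c)}.
\end{corollary}

This covers Proposition~3.6 and Theorems~3.10, 3.15, 3.19 and~3.22 of \citet{APSV},
the last of which is stated there without proof.\footnote{In (b) a duplicate
inherits the co-measure of the original strategy. This is the convention in the
proof of their Lemma~3.14, although their Definition~3.13 displays a sum.}

\appendix

\section{Proofs}\label{app:proofs}

\subsection*{Proofs of Section~\ref{suse:main}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For a game $p$, condition \eqref{eq:pot} says that $\gamma^ip^i-\Psi$ does not
depend on $s^i$. So $\PG$ consists of the games
\begin{equation}\label{eq:param}
p^i=\frac{\Psi+\ell^i}{\gamma^i},\qquad
\text{with arbitrary }\Psi\colon S\to\R\text{ and }\ell^i\colon S^{-i}\to\R,
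\end{equation}
and its subspace $\NSG$ is obtained by taking $\Psi=0$. Substituting
\eqref{eq:param} in \eqref{eq:inner} gives, for every game $g$,
\begin{equation}\label{eq:key}
\begin{split}
\langle p,g\rangle
={}&\sum_{s}\mu(s)\,\Psi(s)\,
\Bigl[\sum_i m^i\gamma^i(s^{-i})\,g^i(s)\Bigr]\\
&+\sum_i\sum_{s^{-i}}m^i\mu^{-i}(s^{-i})\,\gamma^i(s^{-i})\,\ell^i(s^{-i})\,
\Bigl[\sum_{t\in S^i}\mu^i(t)\,g^i(t,s^{-i})\Bigr].
\end{split}
\end{equation}
The values of $\Psi$ and $\ell^i$ are free and the weights are positive. Hence
$g\perp\NSG$ if and only if the second bracket always vanishes, that is,
$g\in\NoG$. Likewise, $g\perp\PG$ if and only if both brackets always vanish. For
$g\in\NoG$ the first bracket is the left-hand side of \eqref{eq:har}, because the
terms $\mu^i(t)g^i(t,s^{-i})$ there add up to zero over $t$. Therefore
\[
\NSG^\perp=\NoG\qquad\text{and}\qquad\PG^\perp=\NoG\cap\HG .
\]
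The theorem follows, since $\G=\PG\oplus\PG^\perp$ and
$\PG=(\NSG^\perp\cap\PG)\oplus\NSG$.
\end{proof}

The remaining proofs use the observation just made:
\begin{equation}\label{eq:zero}
\text{a game }g\in\NoG\text{ lies in }\HG\text{ if and only if }
\sum_im^i\gamma^ig^i=0 .
\end{equation}

\subsection*{Proofs of Section~\ref{suse:har}}

\begin{proof}[Proof of Corollary~\ref{co:eq}]
Subtracting $g_{\mathsf{NS}}$ affects neither \eqref{eq:har} nor the equilibria of
$\gamma\cdot g$. So we may assume $g\in\NoG\cap\HG=\PG^\perp$. Fix $i$ and
$t\in S^i$. In \eqref{eq:param} take $\Psi(s)=\mathbf 1\{s^i=t\}$, $\ell^i=0$, and
$\ell^j=-\Psi$ for $j\ne i$, which is allowed because $\Psi$ does not depend on
$s^j$. Then $p^j=0$ for $j\ne i$, and
\[
0=\langle p,g\rangle
=m^i\mu^i(t)\sum_{s^{-i}}\mu^{-i}(s^{-i})\,\gamma^i(s^{-i})\,g^i(t,s^{-i}).
\]
Thus in $\gamma\cdot g$ all strategies of player $i$ earn the same payoff against
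$(\bar\mu^j)_{j\ne i}$.
\end{proof}

\subsection*{Proofs of Section~\ref{suse:closest}}

\begin{proof}[Proof of Proposition~\ref{pr:formula}]
The operators $\Lambda^i$ are idempotent and commute with one another, and
$\Lambda^i$ commutes with multiplication by $\gamma^i$. So the three displayed games
add up to $g$, the first two are normalized, the first has the form
\eqref{eq:param}, and the third is nonstrategic. By \eqref{eq:zero} and uniqueness
of the decomposition, it remains to show that
\begin{equation}\label{eq:balance}
\sum_iq^i(\Id-\Lambda^i)(\gamma^ig^i-\Psi)=0 .
\end{equation}
Let $\pi[i]$ be the ordering $\pi$ with $i$ moved to the front. This move applies
$\Lambda^i$ to every term $k\ne i$ of $\Psi_\pi$, while $\Lambda^i$ annihilates the
term $k=i$. Hence
\[
\Psi_{\pi[i]}=(\Id-\Lambda^i)(\gamma^ig^i)+\Lambda^i\Psi_\pi .
\]
If the first draw is $i$, the random ordering is $\pi'[i]$, where $\pi'$ is the
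ordering determined by the later draws. Since $\pi'$ is independent of the first
draw and has the law of $\pi$, we get
$\Psi=\sum_iq^i\bigl((\Id-\Lambda^i)(\gamma^ig^i)+\Lambda^i\Psi\bigr)$. As
$\sum_iq^i=1$, this is \eqref{eq:balance}.
\end{proof}

\subsection*{Proofs of Section~\ref{se:comp}}

\begin{proof}[Proof of Theorem~\ref{th:commute}]
The map $T$ is linear and the decomposition is unique, so it suffices to show that
$T$ preserves $\PG$, $\NSG$, $\NoG$ and $\NoG\cap\HG$.

By the first condition in \eqref{eq:K}, if $\ell^i$ does not depend on $s^i$, then
$K\ell^i$ does not depend on $r^i$. The image of the game \eqref{eq:param} has
payoffs $(K\Psi+K\ell^i)/\check\gamma^i$, so $\PG$ and $\NSG$ are preserved. By the
second condition, for $g\in\NoG$,
\[
\sum_{r^i}\check\mu^i(r^i)\,K(\gamma^ig^i)(r)
=\sum_{s^{-i}}\Bigl(\prod_{j\ne i}K^j(r^j,s^j)\Bigr)\gamma^i(s^{-i})
\sum_{s^i}\mu^i(s^i)g^i(s)=0 ,
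\]
so $\NoG$ is preserved. Finally, \eqref{eq:K} implies that $\check\mu^i$ has total
mass $m^i$, and
\[
\sum_im^i\check\gamma^i(Tg)^i=K\Bigl(\sum_im^i\gamma^ig^i\Bigr).
\]
By \eqref{eq:zero}, $\NoG\cap\HG$ is preserved as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:commute}]
For (a), let every $K^i$ be the identity matrix. For (b), let
$K^i(r^i,s^i)=\mathbf 1\{\sigma^i(r^i)=s^i\}$. For (c), let $K^i$ be the identity
matrix with the extra row $K^i(s_0,\cdot)=\alpha$, and let the other $K^j$ be
identity matrices. In each case \eqref{eq:K} holds and $T$ is the stated
transformation.

A game on $\check S\supset S$ whose extra strategy is a duplicate, or is redundant,
equals $Tg$, where $g$ is its restriction to $S$. Restriction to $S$ undoes $T$, so
Theorem~\ref{th:commute} shows that $(Tg)_{\mathsf X}$ restricts to $g_{\mathsf X}$.
\end{proof}

\section{List of symbols}

\noindent
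\begin{tabular}{ll}
$\G$ & space of games on the profile set $S$\\
$\NSG$, $\NoG$ & nonstrategic games, $\mu$-normalized games\\
$\PG$, $\HG$ & $\gamma$-potential games, $(\mu,\gamma)$-harmonic games\\
$g_{\mathsf P}$, $g_{\mathsf H}$, $g_{\mathsf{NS}}$ & components of the game $g$\\
$\mu^i$, $m^i$, $\bar\mu^i$ & measure on $S^i$, its total mass, its normalization\\
$\gamma^i$, $\beta^i$ & co-measures on $S^{-i}$\\
$\Psi$, $\ell^i$ & parameters of a potential game in \eqref{eq:param}\\
$\Lambda^i$ & average over $s^i$ with respect to $\bar\mu^i$\\
$K$, $T$ & maps of Definition~\ref{de:T}\\
$\langle\cdot,\cdot\rangle$, $\oplus$ & inner product \eqref{eq:inner}, orthogonal direct sum
\end{tabular}

\end{document}
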